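\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\half}{{\textstyle{\frac{1}{2}}}}

\begin{document}

\title[Nesting depth of nodal sets]{On the nesting depth of nodal sets on smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed smooth Riemannian manifold of any dimension, we study how deeply the nodal hypersurfaces of a solution of $\Delta u+\lambda^2u=0$ can be nested. We prove that any two nodal domains are joined by a path that crosses the nodal set $O((\lambda\log\lambda)^{3/2})$ times. In particular, the nesting depth is bounded by a power of $\lambda$ that does not depend on the dimension. In a convex region, the $L^2$ mass lying at depth $j\le\lambda^{3/2}$ has Gaussian decay in $j/\lambda$, and the scale $j\asymp\lambda$ is optimal. Whether the depth is always $O(\lambda)$ remains open.
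\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$, and let $\Delta=\mathrm{div}\,\nabla$ be its Laplacian. Throughout the paper, $u$ is a real eigenfunction of frequency $\lambda\ge2$:
$$\Delta u+\lambda^2u=0,\qquad \Vert u\Vert_{L^2(M)}=1.$$
Its nodal set is $\mathcal N=\{u=0\}$, and its nodal domains are the connected components of $M\setminus\mathcal N$. A {\it nest of depth $N$} is a chain of non-empty open sets $G_1,\ldots,G_N$ such that
$$\overline{G_i}\subset G_{i+1},\qquad \partial G_i\subset\mathcal N,\qquad \overline{G_N}\ne M.$$
For example, a zonal harmonic of degree $\ell$ on the round sphere has a nest of depth $\ell\sim\lambda$.

We call two nodal domains {\it adjacent} if their boundaries share a point where $\nabla u\ne0$. This defines the {\it nodal graph} $\mathcal G(u)$, whose vertices are the nodal domains. The depth of a nest never exceeds the diameter of $\mathcal G(u)$, see \S2.

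How large can these quantities be? Courant's theorem \cite{CH} and Weyl's law give the bound $O(\lambda^n)$. If $g$ is real analytic, the method of Donnelly and Fefferman \cite{DF} gives the optimal bound $O(\lambda)$: one applies Jensen's formula to the restriction of $u$ to a geodesic through a maximum point of $|u|$.

For smooth metrics, the natural substitute is to average the number of zeros over a family of paths, which leads to the measure of $\mathcal N$. Logunov \cite{Logunov} bounded this measure by a power of $\lambda$ with an exponent depending on $n$, see also the recent work \cite{Sharp}. The bound $O(\lambda)$ conjectured by Yau has now been obtained for smooth surfaces \cite{OA1}. It is false in dimensions three and four \cite{OA2}, and it fails by a power of $\lambda$ in dimension five \cite{OA3}. Here we estimate the depth without using the measure of the nodal set.

\begin{thm}
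\label{main}
There exists $C=C(M,g)$ such that $\mathcal G(u)$ is connected and
$$\mathrm{diam}\,\mathcal G(u)\le C(\lambda\log\lambda)^{3/2}.$$
In particular, every nest has depth at most $C(\lambda\log\lambda)^{3/2}$.
\end{thm}

The statement is mainly of interest for $n\ge3$. To our knowledge, no bound with an exponent independent of the dimension was previously available for smooth metrics.

Nests have been studied in several other settings. Sarnak and Wigman \cite{SW} and Canzani and Sarnak \cite{CS} describe the nesting configurations of random waves. Koirala \cite{Koirala} considers nested loops for sums of eigenfunctions on surfaces. The closest work is that of Liu, Tian and Yang \cite{LTY}. They prove the optimal bound $O(\lambda)$ on simply connected planar domains with very little boundary regularity, using conformal maps and the analyticity of $u$ in the interior.

Theorem \ref{main} falls short of the linear bound, which we are unable to prove or disprove for general smooth metrics. We do reach the linear scale for nests in a convex region when points are weighted by $u^2$. Let us say that an open set $B\subset M$ is {\it admissible} if some $\varphi\in C^\infty(M)$ has positive definite Hessian on $\overline B$. Geodesic balls of small radius are admissible. We denote by $B_j$ the union of the innermost sets $G_1$ of all nests of depth $j$ with $G_j\subset B$.

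\begin{thm}
\label{main2}
Let $B$ be admissible. There exist $c,C>0$, depending only on $(M,g)$ and $B$, such that for all integers $1\le j\le\lambda^{3/2}$,
$$\int_{B_j}u^2\le C\exp\left(-c\,\frac{j^2}{\lambda^2}\right).$$
\end{thm}

The scale $j\asymp\lambda$ cannot be improved, see \S5.3. Thus a nest in $B$ can be much deeper than $\lambda$ only if $u$ is very small inside it. We record two consequences.

\begin{cor}
\label{poly}
Let $B$ be admissible and $A>0$. If a nest contained in $B$ satisfies $\sup_{G_1}|u|\ge\lambda^{-A}$, then its depth is at most $C\lambda\sqrt{\log\lambda}$, where $C=C(M,g,B,A)$.
\end{cor}

\begin{cor}
\label{ergodic}
Suppose that the geodesic flow of $M$ is ergodic. Every real orthonormal eigenbasis has a subsequence of density one with the following property. For each admissible $B$ and each non-empty open set $\omega\subset B$, all nests with $\omega\subset G_1$ and $G_N\subset B$ have depth $N=O(\lambda)$.
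\end{cor}

Both theorems rest on one observation. As in Courant's proof, we multiply $u$ by a different constant on each nodal domain. Applying $\Delta+\lambda^2$ to the resulting function $V$ gives a signed measure on $\mathcal N$. If the constants are positive and change by a factor at most $e^s$ between adjacent domains, this measure is dominated by $s$ times the positive measure $(\Delta+\lambda^2)|V|$. Hence $V$ is an approximate eigenfunction, whatever the size and the shape of $\mathcal N$. A Carleman estimate for $V$ then forces $u$ to decay along the nodal graph.

This observation is made precise in \S2. In \S3 we prove the two Carleman estimates that we need, by standard methods. The decay estimate is derived in \S4. The proofs of the above statements are completed in \S5, which ends with some questions.

\section{Basic estimates on nodal domains}

All functions are real valued, and $\Vert\cdot\Vert$ is the $L^2$ norm. The letters $c,C$ denote positive constants that are independent of $u$ and $\lambda$.

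\subsection{The nodal graph}
The graph $\mathcal G(u)$ is finite by Courant's theorem, and $\mathcal N$ has empty interior by unique continuation. We will also use Mangoubi's lower bound for the inner radius \cite{Mangoubi}, in the following weak form:
\begin{equation}
\label{inradius}
\text{every nodal domain contains a geodesic ball of radius } c\lambda^{-n}.
\end{equation}

\begin{lem}
\label{nest}
Let $G_1,\ldots,G_N$ be a nest and $\Omega\subset G_1$ a nodal domain. Every nodal domain at distance less than $N$ from $\Omega$ in $\mathcal G(u)$ is contained in $G_N$. Consequently $N\le\mathrm{diam}\,\mathcal G(u)$.
\end{lem}

\noindent{\it Proof.} A nodal domain is connected and avoids $\partial G_i$, so it lies in $G_i$ as soon as it meets $G_i$. If it lies in $G_i$, its closure lies in $G_{i+1}$. Every adjacent domain then meets $G_{i+1}$, and is therefore contained in $G_{i+1}$. The first claim follows by induction. For the second, note that the non-empty open sets $G_1$ and $M\setminus\overline{G_N}$ both meet some nodal domain. $\square$

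\subsection{Changing the amplitude of each nodal domain}
Let $b$ be a real function on the set of nodal domains. We regard it as a function on $M$, equal to zero on $\mathcal N$. The product $bu$ is Lipschitz, because along a minimizing geodesic either $b$ is constant or $u$ has a zero. Moreover $\nabla(bu)=b\nabla u$ almost everywhere.

For Lipschitz functions $f,\psi$ on $M$, we set
$$\mathcal B(f,\psi):=\int_M\left(\lambda^2f\psi-\nabla f\cdot\nabla\psi\right).$$
Thus $\mathcal B(u,\psi)=0$ for all $\psi$. The next lemma is the main point of the paper.

\begin{lem}
\label{key}
Let $k$ be a real function on the set of nodal domains whose values on adjacent domains differ by at most $1$. Let $s>0$ and $V=e^{sk}u$. Then for every Lipschitz function $\psi$,
$$|\mathcal B(V,\psi)|\le\frac s2\int_M\left(|\nabla V||\nabla\psi|+\lambda^2|V||\psi|\right).$$
\end{lem}

\noindent{\it Proof.} Taking absolute values does not change the length of the gradient almost everywhere. It is therefore enough to show that
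\begin{equation}
\label{domination}
|\mathcal B(V,\psi)|\le\frac s2\,\mathcal B(|V|,|\psi|).
\end{equation}
Assume first that $\psi$ has compact support in $\{\nabla u\ne0\}$. In this open set, $\mathcal N$ is a smooth hypersurface. For any $b$ as above, Green's formula gives
$$\mathcal B(bu,\psi)=\int_{\mathcal N}(b_+-b_-)|\nabla u|\,\psi\,d\sigma,$$
where $b_\pm$ is the value of $b$ on the side where $\pm u>0$. We apply this with $b=e^{sk}$, and then with $b=e^{sk}\mathrm{sgn}(u)$ and $|\psi|$ in place of $\psi$:
\begin{align*}
\mathcal B(V,\psi)&=\int_{\mathcal N}\left(e^{sk_+}-e^{sk_-}\right)|\nabla u|\,\psi\,d\sigma,\\
\mathcal B(|V|,|\psi|)&=\int_{\mathcal N}\left(e^{sk_+}+e^{sk_-}\right)|\nabla u|\,|\psi|\,d\sigma.
\end{align*}
Since $|k_+-k_-|\le1$, the quotient of the two parentheses has modulus at most $\tanh(s/2)\le s/2$. This proves (\ref{domination}) for such $\psi$.

For general $\psi$, let $\eta_\epsilon=\theta(|\nabla u|/\epsilon)$, where $\theta$ vanishes on $[0,1]$, equals $1$ on $[2,\infty)$, and is affine on $[1,2]$. Inequality (\ref{domination}) holds for $\eta_\epsilon\psi$. It remains to check that $\mathcal B(bu,\eta_\epsilon\psi)\to\mathcal B(bu,\psi)$ as $\epsilon\to0$, for all $b$ and $\psi$.

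Almost everywhere on $\{\nabla u=0\}$ we have $\Hess u=0$, hence $u=0$. The terms that do not involve $\nabla\eta_\epsilon$ thus have the right limit by dominated convergence. The remaining term is at most
$$2\sup|b|\;\sup|\psi|\;\sup|\Hess u|\;\mathrm{Vol}\{\epsilon<|\nabla u|<2\epsilon\},$$
which tends to zero. $\square$

\section{Carleman estimates}

The ingredients of this section are classical. They are H\"ormander's commutator method and convexification \cite{Hormander}, the global weights of Fursikov and Imanuvilov \cite{FI}, the gluing of two weights as in Burq \cite{Burq}, and slightly convex logarithmic weights as in Koch and Tataru \cite{KT}. We give proofs because the dependence on the parameters matters.

\subsection{A commutator inequality and convex weights}

\begin{lem}
\label{commutator}
Let $\varphi,a,q$ be smooth functions on a manifold with Riemannian metric $\gamma$, and let $\tau>0$. Set $P=e^{\tau\varphi}(\Delta+q)e^{-\tau\varphi}$. For every smooth compactly supported $v$,
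$$\Vert Pv\Vert^2\ge4\tau\int(\Hess\varphi+a\gamma)(\nabla v,\nabla v)+\int Qv^2,$$
where
\begin{align*}
Q={}&4\tau^3\left(\Hess\varphi(\nabla\varphi,\nabla\varphi)-a|\nabla\varphi|^2\right)+2\tau\nabla\varphi\cdot\nabla q-4\tau aq\\
&-4\tau^2a^2-\tau\Delta^2\varphi-2\tau\Delta a.
\end{align*}
\end{lem}

\noindent{\it Proof.} We have $P=S+A$, with
$$S=\Delta+q+\tau^2|\nabla\varphi|^2,\qquad A=-\tau(2\nabla\varphi\cdot\nabla+\Delta\varphi).$$
Integration by parts gives
\begin{align*}
2\langle Sv,Av\rangle={}&4\tau\int\Hess\varphi(\nabla v,\nabla v)\\
&+\int\left(4\tau^3\Hess\varphi(\nabla\varphi,\nabla\varphi)+2\tau\nabla\varphi\cdot\nabla q-\tau\Delta^2\varphi\right)v^2,\\
\langle Sv,av\rangle={}&-\int a|\nabla v|^2+\int\left(aq+\tau^2a|\nabla\varphi|^2+\half\Delta a\right)v^2.
\end{align*}
Since $\Vert Av\Vert^2$ and $\Vert Sv+2\tau av\Vert^2$ are non-negative,
$$\Vert Pv\Vert^2\ge2\langle Sv,Av\rangle-4\tau\langle Sv,av\rangle-4\tau^2\Vert av\Vert^2.$$
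Substituting the two identities proves the lemma. $\square$

\begin{propo}
\label{convex}
Let $\varphi\in C^\infty(M)$ satisfy $\Hess\varphi\ge\delta g$ on an open set $O$, with $\delta>0$. There exists $\lambda_0$ such that for $\lambda\ge\lambda_0$, $1\le\tau\le\lambda$ and $w\in C_c^\infty(O)$,
$$\sqrt{\delta\tau}\,\lambda\,\Vert e^{\tau\varphi}w\Vert\le\Vert e^{\tau\varphi}(\Delta+\lambda^2)w\Vert.$$
\end{propo}

\noindent{\it Proof.} Take $a=-\delta$, $q=\lambda^2$ and $v=e^{\tau\varphi}w$ in Lemma \ref{commutator}. The gradient term is non-negative. On $O$ we have $Q\ge4\delta\tau\lambda^2-4\delta^2\tau^2-C\tau\ge\delta\tau\lambda^2$ when $\lambda$ is large. $\square$

\subsection{A global weight with a pole}
We write $D(y,\rho)$ for the open geodesic ball with center $y$ and radius $\rho$.

\begin{propo}
\label{pole}
There exist $c,C_1,L_0>0$, depending only on $(M,g)$, with the following property. Let $y\in M$, $L\ge L_0$ and $\rho=e^{-L}$. There are Lipschitz functions $r,\varphi$ on $M$ satisfying
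$$\rho\le r\le\min\{1,\max(\rho,d(y,\cdot))\},\qquad0\le\varphi\le3L,\qquad r|\nabla\varphi|\le C_1,$$
such that for $\tau\ge C_1(\lambda+L)$ and $w\in C_c^\infty(M\setminus\overline{D(y,\rho)})$,
$$c\,\tau^{3/2}L^{-1/2}\,\Vert r^{-1}e^{\tau\varphi}w\Vert\le\Vert re^{\tau\varphi}(\Delta+\lambda^2)w\Vert.$$
\end{propo}

\noindent{\it Proof.} Put $t=-\log d(y,\cdot)$. Below we fix a large number $t_0=t_0(M,g)$, with $e^{-t_0}$ smaller than half the injectivity radius. We set
$$L_0=t_0+6,\qquad r=\min\{e^{-t_0},\max(\rho,d(y,\cdot))\}.$$
For a weight $\phi$, let
$$[w]_\phi:=\Vert e^{\tau\phi}\nabla w\Vert+\tau\Vert r^{-1}e^{\tau\phi}w\Vert.$$
We first prove the estimate
\begin{equation}
\label{local}
(\tau/L)^{1/2}[w]_{\varphi_i}\le C\Vert re^{\tau\varphi_i}(\Delta+\lambda^2)w\Vert
\end{equation}
for two weights $\varphi_1,\varphi_2$ on two overlapping regions. All constants will be uniform in $y$ and $L$.

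\medskip
\noindent{\it The region $t_0<t<L$.} Here $r=e^{-t}$. In geodesic polar coordinates,
$$\gamma:=r^{-2}g=dt^2+\gamma_t,$$
where $\gamma_t$ differs from the round metric of $S^{n-1}$ by $O(e^{-2t})$, together with all its derivatives. With $m=(n-2)/2$, one computes
$$r^{m+2}(\Delta_g+\lambda^2)r^{-m}=\Delta_\gamma+q,\qquad q=\lambda^2e^{-2t}-m^2+m\Delta_\gamma t.$$
Define $\varphi_1=f(t)$ by
$$f(t_0+2)=0,\qquad f'(t)=2+t/L-e^{-t}.$$
Then $1\le f'\le3$ and $f''=L^{-1}+e^{-t}$. For the metric $\gamma$,
$$\Hess\varphi_1=f''dt^2+\half f'\,\partial_t\gamma_t.$$
The last term is $O(e^{-2t})$. We fix $t_0$ so large that its norm is at most $e^{-t}/4$ for $t\ge t_0$.

We apply Lemma \ref{commutator} in the metric $\gamma$, with $a=f''/2$. We have $\Hess\varphi_1+a\gamma\ge f''\gamma/4$, and
$$Q\ge2\tau^3f''-C\left(\tau\lambda^2e^{-2t}+\tau^2f''+\tau\right)\ge\tau^3f'',$$
provided that $\tau\ge C_1(\lambda+L)$ with $C_1$ large. Hence, with all norms taken for $\gamma$,
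$$\Vert Pv\Vert^2\ge L^{-1}\left(\tau\Vert\nabla v\Vert^2+\tau^3\Vert v\Vert^2\right).$$
Take $v=e^{\tau\varphi_1}r^mw$. We have $d\mathrm{Vol}_\gamma=r^{-n}d\mathrm{Vol}_g$ and
$$e^{\tau\varphi_1}r^{m+1}|dw|_g\le|dv|_\gamma+C\tau|v|.$$
This gives (\ref{local}) for $i=1$ and $w\in C_c^\infty(\{t_0<t<L\})$.

\medskip
\noindent{\it The region $t<t_0+5$.} Fix a finite family of open balls such that every ball of radius $e^{-t_0-5}$ contains one of them. For each ball $\omega$ of the family, fix $h\in C^\infty(M)$ whose critical points all lie in $\omega$. Such a function is obtained from a Morse function by moving its critical points with a diffeomorphism. We use a ball $\omega\subset D(y,e^{-t_0-5})$ of the family, and set
$$\varphi_2=e^{\beta(h-\max h)},\qquad H=\sup|\Hess h|,\qquad a=\beta(H+1)\varphi_2.$$
Then $0<\varphi_2\le1$. For the metric $g$, we have $\Hess\varphi_2+ag\ge\beta\varphi_2\,g$ and
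$$\Hess\varphi_2(\nabla\varphi_2,\nabla\varphi_2)-a|\nabla\varphi_2|^2\ge\beta\varphi_2|\nabla\varphi_2|^2\left(\beta|\nabla h|^2-2H-1\right).$$
We fix $\beta$ so that the right side is positive on the compact set $M\setminus\omega$. With $q=\lambda^2$ and $C_1$ large, we then have $Q\ge c\tau^3$ on this set. Lemma \ref{commutator} gives
$$\Vert Pv\Vert^2\ge c\left(\tau\Vert\nabla v\Vert^2+\tau^3\Vert v\Vert^2\right)$$
for $v$ supported in $\{t<t_0+5\}$. Since $r\asymp1$ there, (\ref{local}) follows for $i=2$ and $w\in C_c^\infty(\{t<t_0+5\})$.

\medskip
\noindent{\it Gluing.} Let $\varphi$ be equal to $\varphi_2$ for $t\le t_0$, to $\max(\varphi_1,\varphi_2)$ for $t_0\le t\le L$, and to $f(L)$ for $t\ge L$. This function is Lipschitz and satisfies the stated bounds. Choose smooth functions $\chi_1,\chi_2$ of $t$, with values in $[0,1]$, such that
\begin{align*}
&\chi_1=0\ \text{ for } t\le t_0+\half,&&\chi_1=1\ \text{ for } t\ge t_0+1,\\
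&\chi_2=1\ \text{ for } t\le t_0+4,&&\chi_2=0\ \text{ for } t\ge t_0+\textstyle\frac92.
\end{align*}
Because $f'\ge1$ and $0<\varphi_2\le1$, we have $\chi_i=1$ near every point where $\varphi=\varphi_i$. For the same reason, $\varphi_i\le\varphi-1$ on the support of $\nabla\chi_i$. Applying (\ref{local}) to $\chi_1w$ and $\chi_2w$, we obtain
\begin{align*}
(\tau/L)^{1/2}[w]_\varphi&\le(\tau/L)^{1/2}\left([\chi_1w]_{\varphi_1}+[\chi_2w]_{\varphi_2}\right)\\
&\le C\Vert re^{\tau\varphi}(\Delta+\lambda^2)w\Vert+Ce^{-\tau}[w]_\varphi.
\end{align*}
The last term is absorbed by the left side when $C_1$ is large. $\square$

\section{Decay along the nodal graph}

We now show that a Carleman estimate yields exponential decay of $u$ with respect to the graph distance. The error in Lemma \ref{key} is controlled only in $H^{-1}$. We deal with it by duality, a device used for Carleman estimates by Imanuvilov and Puel \cite{IP}.

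\begin{propo}
\label{decay}
Let $O\subset M$ be open. Let $r>0$, $\Phi$ and $\chi$ be Lipschitz functions on $M$, where $0\le\chi\le1$ and $\chi$ has compact support in $O$. Let $T>0$ and $0<\kappa\le T^2$ be such that
$$\lambda r\le T,\qquad r|\nabla\Phi|\le T,\qquad r|\nabla\chi|\le T,$$
and such that for all $w\in C_c^\infty(O)$,
\begin{equation}
\label{hyp}
\kappa\Vert r^{-1}e^\Phi w\Vert\le\Vert re^\Phi(\Delta+\lambda^2)w\Vert.
\end{equation}
Let $k$ be as in Lemma \ref{key}, and assume that $\chi=1$ on every nodal domain where $k\ne0$. Then, with $s=\kappa/(20T^2)$,
$$\Vert r^{-1}e^\Phi e^{sk}u\Vert\le2\Vert r^{-1}e^\Phi u\Vert.$$
\end{propo}

\noindent{\it Proof.} We write $\Vert f\Vert_*=\Vert r^{-1}e^\Phi f\Vert$, $V=e^{sk}u$ and $U=V-u$. The function $U$ is Lipschitz with compact support in $O$, and $\chi=1$ on $\{U\ne0\}$.

We begin with an energy estimate. The identity $\mathcal B(u,e^{2\Phi}e^{2sk}u)=0$ reads
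$$\int e^{2\Phi}|\nabla V|^2=\lambda^2\int e^{2\Phi}V^2-2\int e^{2\Phi}V\,\nabla\Phi\cdot\nabla V.$$
The right side is at most $T^2\Vert V\Vert_*^2+2T\Vert V\Vert_*\Vert e^\Phi\nabla V\Vert$, so that
\begin{equation}
\label{energy}
\Vert e^\Phi\nabla V\Vert\le3T\Vert V\Vert_*.
\end{equation}

Next we construct a test function. Set
$$F=r^{-2}e^{2\Phi}U,\qquad\mu=\kappa^{-1}\Vert U\Vert_*.$$
Then $\Vert re^{-\Phi}F\Vert=\kappa\mu$. By (\ref{hyp}), for all $w\in C_c^\infty(O)$,
$$\left|\int Fw\right|\le\mu\,\Vert re^\Phi(\Delta+\lambda^2)w\Vert.$$
The Hahn--Banach and Riesz theorems provide a function $\psi$ on $O$ with
$$(\Delta+\lambda^2)\psi=F\ \text{ in } O,\qquad\Vert r^{-1}e^{-\Phi}\psi\Vert_{L^2(O)}\le\mu.$$
Since $F$ is Lipschitz, $\psi\in C^2(O)$ by elliptic regularity.

Let $X=\Vert\chi e^{-\Phi}\nabla\psi\Vert$. Testing the equation for $\psi$ against $\chi^2e^{-2\Phi}\psi$ gives
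\begin{align*}
X^2&=\int\chi^2e^{-2\Phi}\left(\lambda^2\psi^2-F\psi\right)-2\int e^{-2\Phi}\chi\psi\,(\nabla\chi-\chi\nabla\Phi)\cdot\nabla\psi\\
&\le T^2\mu^2+\kappa\mu^2+4T\mu X.
\end{align*}
As $\kappa\le T^2$, we get $X\le5T\mu$, and therefore
\begin{equation}
\label{dual}
\Vert e^{-\Phi}\nabla(\chi\psi)\Vert\le6T\mu.
\end{equation}

Finally, using the support properties of $U$ and the equation for $u$, we have
$$\Vert U\Vert_*^2=\int FU=\mathcal B(U,\chi\psi)=\mathcal B(V,\chi\psi).$$
Lemma \ref{key}, together with (\ref{energy}) and (\ref{dual}), shows that
$$\Vert U\Vert_*^2\le\frac s2\left(18T^2+T^2\right)\mu\Vert V\Vert_*\le\half\Vert U\Vert_*\Vert V\Vert_*.$$
Thus $\Vert V-u\Vert_*\le\half\Vert V\Vert_*$, which implies $\Vert V\Vert_*\le2\Vert u\Vert_*$. $\square$

\section{Counting nested hypersurfaces}

\subsection{The general case}
We prove Theorem \ref{main}. Let $\Omega$ be any nodal domain. By (\ref{inradius}), we can fix $C_2=C_2(M,g)$ such that $L:=C_2\log\lambda\ge L_0$ and such that $\Omega$ contains a ball $D(y,3\rho)$ with $\rho=e^{-L}$.

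Let $r,\varphi$ be given by Proposition \ref{pole}, and set
$$\tau=C_1(\lambda+L)\asymp\lambda,\qquad\Phi=\tau\varphi,\qquad O=M\setminus\overline{D(y,\rho)}.$$
Let $\chi$ vanish on $D(y,2\rho)$, equal $1$ outside $D(y,3\rho)$, and be an affine function of $d(y,\cdot)$ in between. Then $r|\nabla\chi|\le3$. For an integer $j\ge1$, define
$$k(\Omega')=\min\{j,\mathrm{dist}_{\mathcal G(u)}(\Omega,\Omega')\},$$
where the distance is allowed to be infinite. Since $k(\Omega)=0$, Proposition \ref{decay} applies with $T=C\tau$ and $\kappa=c\tau^{3/2}L^{-1/2}$. The corresponding exponent satisfies
$$s\asymp(\tau L)^{-1/2}.$$
We have $1\le r^{-1}e^\Phi\le e^{L+3\tau L}$ on $M$, and so
$$\Vert u\Vert_{L^2(\{k=j\})}\le2\exp(L+3\tau L-sj).$$
We can therefore choose $j\le C(\lambda\log\lambda)^{3/2}$, independent of $\Omega$, for which the right side is at most $\half$.

We have shown that every ball of radius $j-1$ in $\mathcal G(u)$ carries at least three quarters of the mass of $u^2$. Any two such balls must have a vertex in common. Hence $\mathcal G(u)$ is connected, and its diameter is less than $2j$. The statement about nests follows from Lemma \ref{nest}. $\square$

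\subsection{The convex case}
We now prove Theorem \ref{main2}. Choose an open neighborhood $O$ of $\overline B$ on which $\Hess\varphi\ge\delta g$ for some $\delta>0$. Choose also $\chi\in C_c^\infty(O)$, with values in $[0,1]$, equal to $1$ on $B$. We may assume that $\lambda\ge\lambda_0$. Otherwise $j/\lambda$ is bounded and the claim is trivial.

Let $k(\Omega)$ be the minimum of $j$ and the distance in $\mathcal G(u)$ from $\Omega$ to the set of nodal domains that are not contained in $B$. Every domain with $k\ne0$ lies in $B$. By Lemma \ref{nest}, we have $k=j$ on $B_j\setminus\mathcal N$.

Let $1\le\tau\le\lambda$. By Proposition \ref{convex}, we can apply Proposition \ref{decay} with
$$r=1,\qquad\Phi=\tau\varphi,\qquad T=C\lambda,\qquad\kappa=\sqrt{\delta\tau}\,\lambda.$$
This gives $s\asymp\sqrt\tau/\lambda$. Hence there are constants $0<c_3\le1\le C_3$ such that
$$\int_{B_j}u^2\le4\exp\left(C_3\tau-c_3\sqrt\tau\,\frac j\lambda\right).$$
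If $c_3j\le2C_3\lambda$, the theorem is again trivial. Otherwise we take $\sqrt\tau=c_3j/(2C_3\lambda)$. This choice is allowed because $j\le\lambda^{3/2}$, and it yields
$$\int_{B_j}u^2\le4\exp\left(-\frac{c_3^2}{4C_3}\,\frac{j^2}{\lambda^2}\right).\qquad\square$$

\medskip
We turn to the corollaries. By Theorem \ref{main}, we may assume that $\lambda$ is large. Consider a nest of depth $N$ contained in $B$. Its first $j=\min(N,\lfloor\lambda^{3/2}\rfloor)$ sets form a nest, so Theorem \ref{main2} gives
\begin{equation}
\label{depth}
\min(N,\lfloor\lambda^{3/2}\rfloor)\le C\lambda\left(1+\log\frac1{\Vert u\Vert_{L^2(G_1)}}\right)^{1/2}.
\end{equation}

Suppose that $|u(x)|\ge\half\lambda^{-A}$ at some $x\in G_1$. Elliptic estimates give $\sup|\nabla u|\le C\lambda^n$, so $|u|\ge\frac14\lambda^{-A}$ on the ball $D(x,c\lambda^{-A-n})$. This ball avoids $\partial G_1$ and is therefore contained in $G_1$. The right side of (\ref{depth}) is then $O(\lambda\sqrt{\log\lambda})$. For large $\lambda$ this is less than $\lfloor\lambda^{3/2}\rfloor$, and Corollary \ref{poly} follows.

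If the geodesic flow is ergodic, the quantum ergodicity theorem \cite{Shnirelman,Zelditch,CdV} gives a subsequence of density one along which $u^2d\mathrm{Vol}$ converges weakly to the normalized volume. Along this subsequence, $\Vert u\Vert_{L^2(\omega)}$ is bounded below for each non-empty open set $\omega$. When $\omega\subset G_1$, the right side of (\ref{depth}) is thus $O(\lambda)$. This proves Corollary \ref{ergodic}. $\square$

\subsection{Lower bounds and remaining questions}
Let $u$ be the zonal harmonic of degree $\ell$ on the round sphere $S^n$. Let $B$ be the cap of radius $\pi/4$ about the pole, which is admissible. By the classical asymptotics of Gegenbauer polynomials \cite{Szego}, the radii of the nodal spheres become equidistributed in $[0,\pi]$. So does the distance to the pole under the measure $u^2d\mathrm{Vol}$.

For large $\ell$ and $j=\lfloor\ell/9\rfloor$, the set $B_j$ therefore contains the cap of radius $\pi/8$, whose mass tends to $1/8$. Hence the scale in Theorem \ref{main2} is optimal. The same example shows that the best possible exponent in Theorem \ref{main} lies between $1$ and $3/2$. We leave the following questions open.

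\begin{itemize}
\item Is $\mathrm{diam}\,\mathcal G(u)=O(\lambda)$ for every smooth metric? Our argument would require $s$ to stay bounded away from zero. Lemma \ref{key} says only that $V$ solves the equation up to a relative error $s$ in the leading term. In dimensions at least three, unique continuation is not stable under such errors \cite{Plis}, so more information about $V$ seems to be needed.
\item Can the metrics of \cite{OA2,OA3}, for which the nodal set is unusually large, be modified so that the nests are unusually deep?
\item Does an analogue of Theorem \ref{main2} hold in a region that contains a closed geodesic?
\end{itemize}

\end{document}
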